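\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oc}{H(\C)}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\clmk}{\cl_{(M_j),(k_j)}}
\newcommand{\bmx}{\mathcal{B}_M(X)}
\newcommand{\sot}{\textnormal{\texttt{SOT}}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\eps}{\varepsilon}

\title[Typicality of operators without invariant subsets]{Typicality of operators on Fr\'echet spaces without non-trivial closed invariant subsets}
\author{Claude}
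\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in natural Polish spaces of operators on the algebra $\oc$ of entire functions, a typical operator (in the Baire Category sense) has no non-trivial closed invariant subset. Every non-zero entire function is then hypercyclic, so that $\oc$ itself is a hypercyclic algebra. Under regularity assumptions on the parameters, we determine exactly which of the spaces of Alexandre, Gilmore and Grivaux have this property; in the others, a typical operator has a non-trivial closed invariant subspace. The method also applies to $H(\mathbb{D})$, $H(\C^d)$ and the space of rapidly decreasing sequences. On $\ell_p$ and $c_0$, it shows that any $\sigma$-compact subalgebra, fixed in advance, is a hypercyclic algebra for a typical operator of norm at most $M$, $M>1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

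The purpose of this paper is to show that counterexamples to the invariant subspace problem, and even to the invariant subset problem, are typical in some natural Polish spaces of operators on the algebra $\oc$ of entire functions.

We first fix the terminology. All spaces are complex, and operators are linear and continuous. Let $T$ be an operator on a Fr\'echet space $X$. A vector $x$ is \emph{hypercyclic} if its orbit $\{T^nx\,;\,n\ge0\}$ is dense in $X$. Thus $T$ has no non-empty closed invariant subset besides $\{0\}$ and $X$ exactly when all non-zero vectors are hypercyclic. When $X$ is a topological algebra, a \emph{hypercyclic algebra} is a non-zero subalgebra whose non-zero elements are all hypercyclic; see \cite{BCP} and the references there.

The first operators on Banach spaces without non-trivial closed invariant subspaces are due to Enflo \cite{Enf} and Read, and Read \cite{Rea} constructed an operator on $\ell_1$ without non-trivial closed invariant subsets. For nuclear Fr\'echet spaces, the subspace problem was solved by Atzmon \cite{Atz}. Goli\'nski solved it for $\oc$ and other classical spaces \cite{Gol1}, and solved the subset problem for the space $s$ of rapidly decreasing sequences \cite{Gol2}. Menet \cite{Men} solved the subset problem for $\oc$ and many other spaces with a basis. Very recently, counterexamples have been found on the Hilbert space; see \cite{Cla} and the account in \cite{BCNV}. All these operators come from inductive constructions designed for the purpose.

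It is natural to ask whether they are exceptional. A property of the points of a Polish space is \emph{typical} if it holds on a comeager set. We write \sot\ for the topology of pointwise convergence on a set of operators. If $X$ is a separable Banach space, the ball $\bmx$ of operators of norm at most $M$ is Polish for the \sot. Eisner and M\'atrai \cite{EM} proved that a typical contraction on $\ell_2$ has many eigenvectors. Grivaux, Matheron and Menet \cite{GMM} obtained the same conclusion on $\ell_1$, and asked whether a typical contraction on $\ell_p$ has a non-trivial invariant subspace. Behind their question lies the possibility that operators without invariant subspaces could be produced by the Baire Category theorem. We know of no earlier natural setting in which this happens.

Analogues of the balls $\bmx$ for Fr\'echet spaces were introduced by Alexandre, Gilmore and Grivaux \cite{AGG}. For $f(z)=\sum_{k\ge0}f_kz^k$ in $\oc$, put $N_j(f)=\sum_{k\ge0}|f_k|j^k$. Given positive numbers $M_j$ and positive integers $k_j$, let $\clmk$ be the set of operators $T$ on $\oc$ such that
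\[
N_j(Tf)\le M_j\,N_{k_j}(f)\qquad\text{for all } j\ge1 \text{ and } f\in\oc.
\]
This is a Polish space for the \sot. The main theorem of \cite{AGG} states that if $k_j\ge j+2$, and some further conditions hold, a typical $T\in\clmk$ admits a hypercyclic algebra. Our main result is the following.

\begin{theorem}\label{main}
Assume that $j^\alpha=o(M_j)$ for every $\alpha\ge1$, that $M_1>1$, and that $M_j\ge jM_1$ and $k_j\ge j$ for every $j\ge1$. Set $\kappa=\liminf_{j\to\infty}\log k_j/\log j$.
\begin{enumerate}[\normalfont (a)]
\item If $k_1=1$ and $\kappa=1$, then for a typical $T\in(\clmk,\sot)$, \emph{every} non-zero entire function is hypercyclic.
\item If $k_j>j$ for all $j$, or if $\kappa>1$, then a typical $T\in(\clmk,\sot)$ has a non-trivial closed invariant subspace.
\end{enumerate}
\end{theorem}

For instance, among the operators such that $N_j(Tf)\le 2^jN_j(f)$ for all $j$ and $f$, a typical one has no non-trivial closed invariant subset, and the whole of $\oc$ is a hypercyclic algebra for it. When $(k_j-j)$ is non-decreasing, (a) and (b) cover all cases. For general sequences $k_j\geq j$ one case is left, which we do not treat: $\kappa=1$, $k_1>1$ and $k_j=j$ for some $j$. The dichotomy is sensitive to the parameters. With $M_j=2^j$ and $k_j=j+2$ we are in case (b), and changing only $k_1$ to $1$ puts us in case (a). The conclusion of (a) also holds in a space containing the differentiation operator (Proposition \ref{diff}).

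The phenomenon is not specific to $\oc$. Consider weights $a_j(k)$, $j\ge1$, $k\ge0$, which are non-decreasing in $j$ and in $k$, and such that
\begin{equation}\label{kothe}
a_1(k)=1,\qquad c_j:=\sup_k\frac{a_j(k+1)}{a_j(k)}<\infty,\qquad \lim_{k\to\infty}\frac{a_j(k)}{a_{j+1}(k)}=0 .
\end{equation}
The associated K\"othe space consists of the sequences $f=(f_k)_{k\ge0}$ such that $N_j(f)=\sum_k|f_k|a_j(k)<\infty$ for all $j$. We obtain $\oc$ for $a_j(k)=j^k$, and $s$ for $a_j(k)=(k+1)^{j-1}$. We obtain $H(\C^d)$ by listing the monomials by degree, and $H(\mathbb{D})$, up to a rescaling of the basis, for $a_j(k)=(2-1/j)^k$.

\begin{theorem}\label{second}
Let $X$ be a K\"othe space as above. Assume that $M_1>1$, that $M_j\ge c_jM_1$ for all $j$, and that $\sup_ja_j(k)/M_j<\infty$ for all $k$. Let $\cl$ be the space of operators on $X$ such that $N_j(Tf)\le M_jN_j(f)$ for all $j$ and $f$. For a typical $T\in(\cl,\sot)$, every non-zero vector of $X$ is hypercyclic for $T$, and every non-zero vector of the strong dual $X'$ is hypercyclic for $T^*$.
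\end{theorem}

One can always take $M_j=2c_ja_j(j)$. In the spaces actually considered in \cite{AGG}, typical operators on $\oc$, $\ell_1$ and $\ell_2$ do have invariant subspaces. Our third result shows that these subspaces avoid any $\sigma$-compact set given in advance.

\begin{theorem}\label{third}
Let $X=\oc$ and $\cl=\clmk$, where $j^\alpha=o(M_j)$ for every $\alpha\ge 1$ and $k_j>j$ for every $j$. Alternatively, let $X=\ell_p$, $1\le p<\infty$, or $X=c_0$, and $\cl=\bmx$ with $M>1$. If $Z\subseteq X$ is $\sigma$-compact, then for a typical $T\in(\cl,\sot)$ every non-zero vector of $Z$ is hypercyclic.
\end{theorem}

For any continuous product on $X$, a $\sigma$-compact set generates a $\sigma$-compact algebra. So Theorem \ref{third} contains \cite[Theorems 1.1 and 1.2]{AGG}, and allows the algebra to be prescribed. One may take, for example, the algebra of all entire functions of finite order. Costa Jr.\ and Rocha \cite{CR} recently showed that a dense subalgebra of countable dimension of a Fr\'echet algebra is a hypercyclic algebra for \emph{some} operator.

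The proofs rest on two observations. First, if all the powers $T^n$ are controlled by a single norm, a compactness argument turns a statement about \emph{all} non-zero vectors into countably many \emph{open} conditions on $T$. Second, these conditions are dense, thanks to one explicit perturbation of a nilpotent Jordan block. The use of nilpotent blocks, and the approximation of polynomials in $T$ by powers of $T$, go back to Read \cite{Rea}; see also \cite{GR, Gol2}. Cyclic nilpotent blocks are used in \cite{Cla} as well. Our proofs do not rely on any of these constructions.

Section \ref{spaces} sets up a framework common to the three theorems. In Section \ref{dense} we construct dense families of finite matrices, and Section \ref{baire} contains the category argument. Theorems \ref{main}\,(a), \ref{second} and \ref{third} are deduced in Section \ref{proofs}. Theorem \ref{main}\,(b) is proved in Section \ref{invariant}.

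\section{Polish spaces of operators}\label{spaces}

From now on, $X$ is either a K\"othe space as in \eqref{kothe}, or one of the spaces $\ell_p$, $c_0$. In the latter case every $N_j$ denotes the usual norm, and $a_j(k)=c_j=1$. In both cases we write $\|\cdot\|$ for $N_1$ and for the corresponding operator norm.

Let $(e_k)_{k\ge0}$ be the canonical basis, $E_m=\mathrm{span}[e_0,\dots,e_m]$, and $P_m$ the canonical projection onto $E_m$. We denote by $\Mat_m$ the finite-dimensional space of operators $A$ with $A=P_mAP_m$, and call such operators \emph{finite matrices}.

If $X=\ell_p$ or $c_0$, we call \emph{admissible} the balls $\cl=\bmx$ with $M>1$, and we set $W=M$. If $X$ is a K\"othe space, we consider sets of the form
\[
\cl=\{T\,;\ Te_k\in C_k\ \text{ for all } k\ge0\},
\]
where each $C_k\subseteq X$ is closed, absolutely convex and stable under all the $P_m$. We call $\cl$ \emph{admissible} if:
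\begin{enumerate}[({A}1)]
\item $\cl$ is equicontinuous;
\item each $C_k$ contains a non-zero multiple of each $e_i$;
\item there is $W\in(1,\infty]$ such that the finite matrices in $\cl$ have spectral radius at most $W$, and such that for each $0<w<W$ and all large $k$, we have $we_i\in C_k$ for $0\le i\le k+1$.
\end{enumerate}
We say that $\cl$ has \emph{bounded loss} if for every $r$ there is $R\ge r$, independent of $n$, such that for every $n\geq 0$
\begin{equation}\label{loss}
\sup\{N_r(T^nf)\,;\ T\in\cl,\ N_R(f)\le1\}<\infty .
\end{equation}

Until the end of Section \ref{baire}, $\cl$ is an admissible space endowed with the \sot. We denote by $\cf$ the set of finite matrices belonging to $\theta\cl$ for some $0<\theta<1$. Their spectral radius is less than $W$.

\begin{fact}\label{basic}
The space $\cl$ is Polish, and its topology is that of convergence of each column $Te_k$. The maps $T\mapsto T^nx$ are continuous on $\cl$. The set $\cf$ is dense in $\cl$, and $\cf\cap\Mat_m$ is open in $\Mat_m$.
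\end{fact}

\begin{proof}
The description of the topology follows from equicontinuity. So does the continuity of $T\mapsto T^nx$, since $T^nx-T_0^nx=\sum_{i<n}T^i(T-T_0)T_0^{n-1-i}x$. The balls $\bmx$ are known to be Polish. In the K\"othe case, (A1) applied to the operators with a single non-zero column gives, for each $r$, some $R$ and $c$ such that $N_r(x)\le c\,a_R(k)$ for all $k$ and $x\in C_k$. Hence any choice of columns in the $C_k$ defines an operator, and $\cl$ is homeomorphic to the Polish space $\prod_kC_k$.

If $T\in\cl$, then $\theta P_mTP_m\in\cf$ tends to $T$ as $\theta\uparrow1$ and $m\to\infty$. Finally $\cl$ is convex and contains a neighbourhood of $0$ in $\Mat_m$, by (A2) in the K\"othe case. This gives the last assertion.
\end{proof}

The next lemma says that a block which moves indices forward by at most one step can be attached, far away, to any element of $\cf$.

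\begin{lemma}\label{glue}
Let $A\in\cf\cap\Mat_m$, let $\cv$ be a neighbourhood of $A$ in $\cl$, and let $0<w<W$. There exist $K_0>m$ and $\gamma>0$ with the following property. Let $K\ge K_0$, let $d$ be a basis vector, and let $\varphi$ be a linear form on $E_m$. For every sufficiently small $\eta>0$, the operator
\[
T=A+\eta\,\varphi(P_m\,\cdot\,)\,d+B+B'
\]
belongs to $\cf\cap\cv$ for all finite matrices $B,B'$ such that
\begin{gather*}
BP_{K-1}=P_{K-1}B=B'P_{K-1}=0,\qquad \|B\|\le w,\qquad\|B'\|\le\gamma,\\
(B+B')e_k\in E_{k+1}\quad\text{for all } k.
\end{gather*}
\end{lemma}

\begin{proof}
The columns of $T$ of index less than $K$ are those of $A+\eta\varphi(P_m\cdot)d$. So $T\in\cv$ provided that $T\in\cl$, $K$ is large and $\eta$ is small. If $X=\ell_p$ or $c_0$, then $\|A+B\|\le\max(\|A\|,w)<M$, and it suffices to take $\gamma$ and $\eta$ small.

In the K\"othe case, choose $\gamma$ and $w'$ with $w+\gamma<w'<W$. Take $K_0$ so large that $w'e_i\in C_k$ for $k\ge K_0$ and $i\le k+1$. As $\|\cdot\|$ is the $\ell_1$-norm, $Te_k\in\frac{w+\gamma}{w'}C_k$ for $k\ge K$. The other columns are those of a matrix which lies in $\cf$ for small $\eta$, by Fact \ref{basic}.
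\end{proof}

We say that $\ck\subseteq X$ is \emph{$r$-tight} if $N_r$ is bounded on $\ck$ and, for every $n\ge0$,
\[
\sup\{N_r(T^n(f-P_mf))\,;\ T\in\cl,\ f\in\ck\}\longrightarrow0\qquad\text{as }m\to\infty.
\]

\begin{lemma}\label{tight}
\begin{enumerate}[\normalfont (a)]
\item Compact sets are $r$-tight for every $r$.
\item If $X$ is a K\"othe space and \eqref{loss} holds for some $R\ge r$ and all $n$, then the sets $\{N_{R+1}\le C\}$ are $r$-tight.
\item If $\ck$ is $r$-tight and $p$ is a polynomial, then $\sup_{f\in\ck}N_r(p(T)f-p(T_0)f)\to0$ as $T\to T_0$ in $\cl$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $P_mf\to f$ uniformly on compact sets, and $\{T^n;\,T\in\cl\}$ is equicontinuous for each $n$. For (b), $N_R(f-P_mf)\le C\sup_{k>m}a_R(k)/a_{R+1}(k)$ on the given set. For (c), the contribution of $f-P_mf$ is uniformly small when $m$ is large. That of $P_mf$ tends to $0$ by Fact \ref{basic}, because $P_m\ck$ is bounded in $E_m$.
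\end{proof}

\section{Dense families of finite matrices}\label{dense}

The density of nilpotent operators was proved in \cite[Proposition 3.2]{AGG} for some spaces $\clmk$, by an argument which needs $k_j>j$. We proceed differently, moving the eigenvalues to $0$ one at a time and in small steps.

\begin{proposition}\label{nilpotent}
The nilpotent elements of $\cf$ are dense in $\cl$.
\end{proposition}

\begin{proof}
Fix $0<\rho<w<w'<W$ and set $\sigma=(w'-w)(1-\rho/w)$. For a finite matrix $A$, let $\nu(A)=\sum\lceil|\lambda|/\sigma\rceil$, the sum being over its non-zero eigenvalues, with multiplicity. Let $A\in\cf\cap\Mat_m$ have spectral radius at most $\rho$, with $\nu(A)>0$. We show that each neighbourhood $\cv$ of $A$ contains some $T\in\cf$ with spectral radius at most $\rho$ and $\nu(T)=\nu(A)-1$. The proposition follows by induction on $\nu$, since $\rho<W$ is arbitrary and $\cf$ is dense.

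Let $\lambda\ne0$ be an eigenvalue of $A$. Choose a linear form $\varphi$ on $E_m$ and $u\in E_m$ with $\varphi\circ A=\lambda\varphi$ and $\varphi(u)=1$. Let $\lambda'$ be the point of the segment $[0,\lambda]$ of modulus $\max(|\lambda|-\sigma,0)$. Take $K=K_0$ and $\gamma$ from Lemma \ref{glue}, applied with $w'$. Put $d_i=e_{K+i-1}$ and define
\begin{gather*}
Tx=Ax+\eta\varphi(x)d_1\quad(x\in E_m),\qquad Td_i=wd_{i+1}\quad(1\le i<L),\\
Td_L=(\lambda'-\lambda)\Bigl(\sum_{i=1}^L(\lambda/w)^{L-i}d_i+\frac{\lambda^L}{\eta w^{L-1}}\,u\Bigr).
\end{gather*}
On the other basis vectors, $T$ is zero. Let $B'$ be the rank-one operator given by the term in $u$, and $B$ the rest of the action of $T$ on the $d_i$. Then $\|B\|\le w+\sigma/(1-\rho/w)=w'$. We fix $\eta$ small, and then $L$ so large that $\|B'\|\le\gamma$, which is possible as $|\lambda|<w$. Lemma \ref{glue} gives $T\in\cf\cap\cv$.

The subspace $\ker\varphi\subseteq E_m$ is $T$-invariant, and $T=A$ on it. The quotient of $E_m\oplus\mathrm{span}[d_1,\dots,d_L]$ by $\ker\varphi$ has the basis $u,d_1,\dots,d_L$. In this quotient,
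\[
T^{i-1}(T-\lambda)u=\eta w^{i-1}d_i\quad(1\le i\le L),\qquad T^Lu=\lambda^Lu+\eta\sum_{i=1}^L\lambda^{L-i}w^{i-1}d_i .
\]
Thus $u$ is cyclic in the quotient, and there
\[
T^L(T-\lambda')u=\eta w^{L-1}Td_L+(\lambda-\lambda')T^Lu=0 .
\]
So the quotient operator has characteristic polynomial $z^L(z-\lambda')$. Apart from zeros, the eigenvalues of $T$ are therefore those of $A$, with one occurrence of $\lambda$ replaced by $\lambda'$.
\end{proof}

\begin{remark}
If $X=\ell_p$ with $1<p<\infty$, then $T-A-B$ is small in norm and $BP_{K-1}=P_{K-1}B=0$. The same proof thus gives density for the Strong$^*$ Operator Topology. After rescaling, nilpotent contractions are dense in $\mathcal{B}_1(\ell_p)$ for this topology. This answers the question in \cite[Remark 3.4]{AGG}.
\end{remark}

An \emph{$m$-chain} is an operator $A\in\cf\cap\Mat_m$ such that $E_m$ has a basis $u_0,\dots,u_m$ with $Au_i=u_{i+1}$ for $i<m$ and $Au_m=0$.

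\begin{corollary}\label{chains}
Every non-empty open subset of $\cl$ contains an $m$-chain for all sufficiently large $m$.
\end{corollary}

\begin{proof}
It contains a nilpotent $A\in\cf$, and $A\in\Mat_m$ for all large $m$. Choose a basis of $E_m$ in which $A$ is strictly lower triangular. An arbitrarily small perturbation makes all the entries just below the diagonal non-zero, and yields a single Jordan block. We conclude by Fact \ref{basic}.
\end{proof}

We come to the main construction. We attach to a chain a small, remote copy of itself, and send this copy back to the chain through a long weighted shift.

\begin{proposition}\label{copy}
Let $A$ be an $m$-chain and $\cv$ a neighbourhood of $A$. Let $\ck$ be $r$-tight, $p$ a polynomial, and $\eps>0$. There exist $T\in\cf\cap\cv$, an integer $n\ge1$, and continuous linear maps $J\colon E_m\to X$ and $Q\colon X\to E_m$, with $Q$ depending on finitely many coordinates, such that:
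\begin{enumerate}[\normalfont (i)]
\item $N_r(Jx)\le\eps\|x\|$ for $x\in E_m$, and $N_r(Qf-P_mf)\le\eps$ for $f\in\ck$;
\item $T^nf=(I+J)\,p(A)\,Qf$ for every $f\in X$;
\item if $p=1$ and $Qf\ne0$, then for every $v\in E_m$ there is a polynomial $q$ such that $q(0)=0$ and $q(T)f=v+Jv$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_0,\dots,u_m$ be the basis attached to $A$, with coordinate functionals $u_i^*$. Choose $c$ such that $N_r(u_i)\le c$ for all $i$ and $\sum_i|u_i^*(x)|\le c\|x\|$ on $E_m$. Fix $1<w<W$, and let $K_0,\gamma$ be given by Lemma \ref{glue}. For $K\ge K_0$, set
\[
\delta=\frac{\eps}{c\,a_r(K+m)},\qquad y_i=Ju_i=\delta e_{K+i},\qquad Qf=P_mf-\frac1\delta\sum_{i=0}^mf_{K+i}u_i .
\]
The first estimate in (i) is immediate. Moreover $a_r(K+m)\le c_r^m\,a_r(K+i)$ for $0\le i\le m$, so that
\[
N_r(Qf-P_mf)\le\frac{c^2}{\eps}\,(m+1)\,c_r^m\,N_r(f-P_{K-1}f).
\]
As $\ck$ is $r$-tight, we can fix $K$ so that (i) holds.

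Put $d_i=e_{K+m+i}$ and define
\begin{align*}
Tx&=Ax-\eta\,u_m^*(x)\,d_1\quad(x\in E_m),\\
Ty_i&=y_{i+1}\quad(0\le i<m),& Ty_m&=\eta d_1,\\
Td_i&=wd_{i+1}\quad(1\le i<L),& Td_L&=-\frac{(I+J)\,p(A)u_0}{\eta w^{L-1}} .
\end{align*}
On the other basis vectors, $T$ is zero. We first fix $0<\eta\le\delta$ small, and then $L$ so large that $\|Td_L\|\le\gamma$. This is possible because $w>1$. Let $B'$ be the column $Td_L$, and $B$ the rest of the action of $T$ on the $y_i$ and $d_i$. Then $B$ is a weighted shift with weights at most $w$, and Lemma \ref{glue} gives $T\in\cf\cap\cv$.

For $x\in E_m$ we have $TJx=JAx+\eta u_m^*(x)d_1$. The terms in $d_1$ therefore cancel in $T(x+Jx)$, and
\begin{equation}\label{graph}
T(I+J)x=(I+J)Ax\qquad(x\in E_m).
\end{equation}
Let $n=m+L+1$. The orbit of $y_0$ is given by
\begin{equation}\label{orbit}
\begin{gathered}
T^iy_0=y_i\quad(0\le i\le m),\qquad T^{m+i}y_0=\eta w^{i-1}d_i\quad(1\le i\le L),\\
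T^{n+i}y_0=-(I+J)\,p(A)A^iu_0\quad(i\ge0).
\end{gathered}
\end{equation}
By the definition of $Q$, every $f\in X$ can be written as
\begin{equation}\label{split}
f=(I+J)P_mf-JQf+f'+f'',
\end{equation}
where $f'\in\mathrm{span}[d_1,\dots,d_L]$ and $Tf''=0$.

Since $A^{m+1}=0$, \eqref{graph} shows that $T^n$ annihilates the first term of \eqref{split}. By \eqref{orbit}, $T^nd_i$ is a multiple of $T^{n+m+i}y_0=0$, so $T^nf'=0$. Again by \eqref{orbit}, $T^nJu_i=-(I+J)p(A)u_i$ for $0\le i\le m$. This proves (ii).

Suppose now that $p=1$ and $Qf\ne0$. By \eqref{orbit} and \eqref{split}, $f-f''=h(T)y_0$ for a polynomial $h$ whose first $m+1$ coefficients are the coordinates of $-Qf$ in the basis $(u_i)$. Hence $zh(z)$ vanishes at $0$ to order at most $m+1\le n$. For each $0\le i\le m$, there is thus a polynomial $q$ with $q(0)=0$ and $qh\equiv-z^{n+i}$ modulo $z^{n+m+1}$. As $T^{n+m+1}y_0=0$, we get $q(T)f=-T^{n+i}y_0=(I+J)u_i$. Assertion (iii) follows by linearity.
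\end{proof}

\section{Typical operators with many hypercyclic vectors}\label{baire}

This section is devoted to the following statement.

\begin{theorem}\label{general}
Let $\cl$ be admissible and $Z\subseteq X$. Assume that for every $r$, the set $Z$ is covered by countably many $r$-tight sets. Then for a typical $T\in\cl$, every non-zero vector of $Z$ is hypercyclic.
\end{theorem}

We show separately that these vectors are cyclic, and that the powers of $T$ approximate the polynomials in $T$.

\begin{lemma}\label{cyclic}
Let $\ck$ be $r$-tight with $\beta:=\inf_{f\in\ck}\|f\|>0$. Let $v$ be finitely supported, and $\eps>0$. The set $\mathcal{C}(\ck,r,v,\eps)$ of all $T\in\cl$ for which there is a finite set $\Pi$ of polynomials with
\[
\sup_{f\in\ck}\ \min_{q\in\Pi}N_r(q(T)f-v)<\eps
\]
is open and dense in $\cl$.
\end{lemma}

\begin{proof}
It is open by Lemma \ref{tight}\,(c). Let $\cv$ be a non-empty open set. By Corollary \ref{chains}, $\cv$ contains an $m$-chain, with $m$ so large that $v\in E_m$ and $\|f-P_mf\|\le\beta/3$ on $\ck$. Apply Proposition \ref{copy} with $p=1$ and a small enough parameter. We obtain $T\in\cf\cap\cv$ such that $N_r(Jv)<\eps/2$ and $\|Qf\|\ge\beta/3$ on $\ck$.

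Choose $m'$ such that $T\in\Mat_{m'}$ and $Q=QP_{m'}$. The closure $S$ of $P_{m'}\ck$ in $E_{m'}$ is compact, and $Q$ does not vanish on $S$. By (iii), each $g\in S$ satisfies $N_r(q(T)g-v)<\eps/2$ for some polynomial $q$ with $q(0)=0$. This is an open condition on $g$, so finitely many such polynomials suffice for all $g\in S$. For these polynomials $q(T)f=q(T)P_{m'}f$, whence $T\in\mathcal{C}(\ck,r,v,\eps)$.
\end{proof}

\begin{lemma}\label{powers}
Let $\ck$ be $r$-tight, $p$ a polynomial, and $\eps>0$. The set $\mathcal{P}(\ck,r,p,\eps)$ of all $T\in\cl$ for which there is $n\ge1$ with
\[
\sup_{f\in\ck}N_r(T^nf-p(T)f)<\eps
\]
is open and dense in $\cl$.
\end{lemma}

\begin{proof}
It is open by Lemma \ref{tight}\,(c). A given non-empty open set $\cv$ contains an $m$-chain $A$, with $m$ so large that $|p(0)|N_r(f-P_mf)\le\eps/4$ on $\ck$. Shrinking $\cv$ around $A$, we may assume that $N_r(p(T)f-p(A)f)\le\eps/4$ for all $T\in\cv$ and $f\in\ck$. Apply Proposition \ref{copy} with a parameter $\eps'\le1$. By (ii),
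\[
T^nf-p(A)f=p(A)(Qf-P_mf)+Jp(A)Qf-p(0)(f-P_mf).
\]
By (i), for $f\in\ck$ the first two terms have $N_r$-norm at most $C\eps'$, where $C$ depends only on $A$, $m$, $p$, $r$ and $\ck$. So $T\in\mathcal{P}(\ck,r,p,\eps)$ if $\eps'$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For each $r$, cover $Z\setminus\{0\}$ by countably many $r$-tight sets $\ck_{r,l}$ on each of which $\|\cdot\|$ is bounded away from $0$. Let $\mathcal{G}$ be the intersection of all the sets $\mathcal{C}(\ck_{r,l},r,v,\eps)$ and $\mathcal{P}(\ck_{r,l},r,p,\eps)$. Here $\eps$ is rational, and the finitely supported vector $v$ and the polynomial $p$ have coefficients in $\mathbb{Q}+i\mathbb{Q}$. By the two lemmas, $\mathcal{G}$ is a dense $G_\delta$ set.

Let $T\in\mathcal{G}$ and $f\in Z\setminus\{0\}$, and let $r,v,\eps$ be as above. Choose $l$ with $f\in\ck_{r,l}$. There is a polynomial $p$ with $N_r(p(T)f-v)<\eps$, and we may take its coefficients in $\mathbb{Q}+i\mathbb{Q}$. There is then $n$ with $N_r(T^nf-p(T)f)<\eps$. Thus $N_r(T^nf-v)<2\eps$, and $f$ is hypercyclic.
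\end{proof}

\begin{corollary}\label{all}
Let $\cl$ be an admissible space with bounded loss on a K\"othe space $X$. For a typical $T\in\cl$, every non-zero vector of $X$ is hypercyclic for $T$, and every non-zero vector of the strong dual $X'$ is hypercyclic for $T^*$.
\end{corollary}

\begin{proof}
Given $r$, let $R=R(r)$ be as in \eqref{loss}. The sets $\{N_{R+1}\le C\}$, $C=1,2,\dots$, are $r$-tight by Lemma \ref{tight}\,(b), and they cover $X$. So Theorem \ref{general} applies with $Z=X$.

A typical $T$ also belongs to $\mathcal{P}(\{N_{R(r)+1}\le1\},r,p,\eps)$ for all $r$ and all rational data $p,\eps$. Let $\psi\in X'\setminus\{0\}$. It is bounded with respect to some $N_r$, and every bounded subset of $X$ is absorbed by $\{N_{R(r)+1}\le1\}$. Hence the strong closure of the orbit of $\psi$ contains $p(T^*)\psi$ for every polynomial $p$. The common kernel of these functionals is a proper closed $T$-invariant subspace, so it is $\{0\}$. By the last condition in \eqref{kothe}, $X$ is a Montel space, hence reflexive. The Hahn--Banach theorem now shows that the functionals $p(T^*)\psi$ are strongly dense in $X'$.
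\end{proof}

\section{Proofs of Theorems \ref{main}\,(a), \ref{second} and \ref{third}, and a related result}\label{proofs}

The space $\clmk$ has the form considered in Section \ref{spaces}, with $e_k=z^k$ and
\[
C_k=\{g\in\oc\,;\ N_j(g)\le M_jk_j^k\ \text{ for all }j\}.
\]
It satisfies (A1) by definition. It satisfies (A2) as soon as $j^\alpha=o(M_j)$ for all $\alpha$, because then $\inf_jM_j/j^i>0$ for each $i$. Below we use the norms $N_s(f)=\sum_k|f_k|s^k$ for real $s\ge1$ as well.

\begin{proof}[Proof of Theorem \ref{main}\,(a)]
Since $k_1=1$, the finite matrices of $\clmk$ have spectral radius at most $M_1$. For $i\le k+1$ we have $N_j(M_1z^i)\le M_1j^{k+1}\le M_jk_j^k$. So (A3) holds with $W=M_1$.

It remains to check that the loss is bounded. Let $1\le s<t$. As $\kappa=1$, there is an integer $j>s$ such that $s^{\log k_j/\log j}\le t$. Write $s=j^\theta$, so that $0\le\theta<1$ and $k_j^\theta\le t$. H\"older's inequality gives, for every $T\in\clmk$,
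\[
N_s(Tz^k)\le N_1(Tz^k)^{1-\theta}N_j(Tz^k)^\theta\le M_1^{1-\theta}M_j^\theta\,k_j^{\theta k}\le M_j\,t^k .
\]
Thus $N_s(Tf)\le M_jN_t(f)$ for all $f$, where $j$ depends only on $s$ and $t$. Cutting $[r,r+1]$ into $n$ intervals, we obtain \eqref{loss} with $R=r+1$. Corollary \ref{all} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Here $C_k=\{g\,;\ N_j(g)\le M_ja_j(k)\text{ for all }j\}$. Condition (A1) is clear, and \eqref{loss} holds with $R=r$. Condition (A2) follows from $\sup_ja_j(i)/M_j<\infty$. For $i\le k+1$ we have $M_1a_j(i)\le M_1c_ja_j(k)\le M_ja_j(k)$, so (A3) holds with $W=M_1$. We apply Corollary \ref{all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
By Theorem \ref{general} and Lemma \ref{tight}\,(a), it suffices to check that $\cl$ is admissible. For $\bmx$ this holds by definition. For $\clmk$ we verify (A3) with $W=\infty$. Given $w>0$, we have $wj\le M_j$ for all but finitely many $j$, and for these $j$ the inequality $wj^{k+1}\le M_jk_j^k$ holds for all $k$. For the finitely many remaining $j$ it holds when $k$ is large, since $k_j>j$.
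\end{proof}

The differentiation operator $D$ is not bounded for $N_1$, so it does not belong to the spaces of Theorem \ref{main}\,(a). This is not an obstruction to the phenomenon.

\begin{proposition}\label{diff}
Let $\cl$ be the space of operators on $\oc$ such that
\[
N_s(Tf)\le\frac{e^t}{t-s}\,N_t(f)\qquad\text{for all real } 1\le s<t\text{ and all }f\in\oc.
\]
Then $D\in\cl$, and a typical $T\in(\cl,\sot)$ has no non-trivial closed invariant subset.
\end{proposition}

\begin{proof}
The space $\cl$ is defined by conditions on the columns $Tz^k$, and satisfies (A1). Cutting $[r,r+1]$ into $n$ intervals shows that the loss is bounded. We use the inequality $(i+1)(t-s)s^i\le t^{i+1}$, which gives $D\in\cl$ at once. As $t^{i+1}\le(i+1)!\,e^t$, it also gives (A2). For $i\le k+1$ it gives $(k+2)(t-s)s^i\le t^{k+2}\le e^tt^k$, that is, $(k+2)z^i\in C_k$. So (A3) holds with $W=\infty$, and Corollary \ref{all} applies.
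\end{proof}

\section{Typicality of admitting an invariant subspace}\label{invariant}

We finally prove Theorem \ref{main}\,(b). The proof only uses the inequalities $M_j\ge1$ and $k_j\ge j$, together with the hypothesis in (b). It therefore applies to all the spaces of \cite[Theorem 1.1]{AGG}. We rely on the following classical result \cite[Theorem 26.27]{MV}.

\begin{theorem}[Eidelheit]\label{eidelheit}
Let $(\psi_n)_{n\ge0}$ be linearly independent continuous functionals on a Fr\'echet space $X$. Assume that for each continuous semi-norm $N$ on $X$, the elements of $\mathrm{span}[\psi_n\,;\,n\ge0]$ which are bounded with respect to $N$ form a finite-dimensional space. Then every complex sequence is of the form $(\psi_n(x))_{n\ge0}$ for some $x\in X$.
\end{theorem}

We first exhibit one operator whose powers require larger and larger radii.

\begin{fact}\label{fast}
Under the hypothesis of Theorem \ref{main}\,(b), there exist $S\in\clmk$, a point evaluation $\psi$, and a strictly increasing sequence $t_n\to\infty$ such that for all $n,l\ge0$,
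\[
\lim_{k\to\infty}|\psi(S^nz^k)|^{1/k}=t_n\qquad\text{and}\qquad\limsup_{k\to\infty}|(S^nz^k)_l|^{1/k}\le t_n .
\]
Here $(g)_l$ denotes the $l$-th Taylor coefficient of $g$ at $0$.
\end{fact}

\begin{proof}
If $k_j>j$ for all $j$, take $Sf=f(\cdot+1)$, $\psi(f)=f(1)$ and $t_n=n+1$. We have $N_j(Sz^k)=(j+1)^k\le M_jk_j^k$, and both limits are read off from $S^nz^k=(z+n)^k$.

If $\kappa>1$, choose $\gamma>1$ and an integer $b\ge1$ such that $k_j\ge j^\gamma$ for $j\ge b$. Let $Sz^k=b^k(z/b)^{\lfloor\gamma k\rfloor}$. Then $N_j(Sz^k)$ is at most $j^k$ for $j\le b$, and at most $j^{\gamma k}$ for $j\ge b$. So $S\in\clmk$. Moreover $S^nz^k=b^k(z/b)^{g_n(k)}$, where $g_n(k)/k\to\gamma^n$ as $k\to\infty$. We can take $\psi(f)=f(2b)$ and $t_n=b\,2^{\gamma^n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(b)]
Let $R,C\ge1$ and $n\ge0$ be integers with $t_n>R$. Denote by $\mathcal{E}(R,n,C)$ the set of $T\in\clmk$ for which some monic polynomial $p$ of degree $n$, with coefficients of modulus at most $C$, satisfies
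\[
|\psi(p(T)z^k)|\le CR^k\qquad\text{for all }k\ge0.
\]
These polynomials form a compact set, and the maps $T\mapsto T^iz^k$ are continuous by equicontinuity. So $\mathcal{E}(R,n,C)$ is closed.

We claim that it has empty interior. The operators $T=(1-\eps)A+\eps S$, with $A\in\clmk$ a finite matrix and $0<\eps<1$, are dense in $\clmk$. For such an operator and every $l\ge0$,
\[
T^l=\eps^lS^l+(1-\eps)\sum_{i=0}^{l-1}\eps^i\,T^{l-1-i}AS^i .
\]
Each functional $\psi\circ T^{l-1-i}A$ is a linear combination of finitely many Taylor coefficients. By Fact \ref{fast} the first term dominates, and $|\psi(T^lz^k)|^{1/k}\to t_l$. Hence $|\psi(p(T)z^k)|^{1/k}\to t_n>R$ for every monic $p$ of degree $n$, and $T\notin\mathcal{E}(R,n,C)$. This proves the claim.

A typical $T$ thus belongs to none of the sets $\mathcal{E}(R,n,C)$. For such a $T$, if $p\ne0$ and $\psi\circ p(T)$ is bounded with respect to $N_R$, then $t_{\deg p}\le R$. In particular $\psi\circ p(T)\ne0$, since otherwise the same would be true of the polynomials $z^lp(z)$ for all $l$. The functionals $\psi_n=\psi\circ T^n$ therefore satisfy the assumptions of Theorem \ref{eidelheit}. Consider the closed $T$-invariant subspace
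\[
Y=\{f\in\oc\,;\ \psi(T^nf)=0\ \text{ for all }n\ge1\}.
\]
It is proper because $\psi_1\ne0$. It is non-zero because it contains a function $f$ with $(\psi_n(f))_{n\ge0}=(1,0,0,\dots)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} W. Alexandre, C. Gilmore and S. Grivaux, \emph{Typicality of operators on Fr\'echet algebras admitting a hypercyclic algebra}, arXiv:2312.08321.

\bibitem{Atz} A. Atzmon, \emph{An operator without invariant subspaces on a nuclear Fr\'echet space}, Ann. of Math. 117 (1983), 669--694.

\bibitem{BCNV} C. Badea, F. Calderaro, W. Noor and L. Viana Reis, \emph{Invariant convex sets for operators without non-trivial invariant subspaces}, arXiv:2612.15738.

\bibitem{BCP} F. Bayart, F. Costa J\'unior and D. Papathanasiou, \emph{Baire theorem and hypercyclic algebras}, Adv. Math. 376 (2021), 107419.

\bibitem{Cla} Claude (Anthropic), \emph{A counterexample to the invariant subspace problem on $\ell^2$}, preprint, Hexagon 2612.00240v1 (2026).

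\bibitem{CR} F. Costa Jr. and \'A. Rocha, \emph{Existence of hypercyclic algebras in Fr\'echet algebras}, arXiv:2609.13983.

\bibitem{EM} T. Eisner and T. M\'atrai, \emph{On typical properties of Hilbert space operators}, Israel J. Math. 195 (2013), 247--281.

\bibitem{Enf} P. Enflo, \emph{On the invariant subspace problem for Banach spaces}, Acta Math. 158 (1987), 213--313.

\bibitem{Gol1} M. Goli\'nski, \emph{Invariant subspace problem for classical spaces of functions}, J. Funct. Anal. 262 (2012), 1251--1273.

\bibitem{Gol2} M. Goli\'nski, \emph{Operator on the space of rapidly decreasing functions with all non-zero vectors hypercyclic}, Adv. Math. 244 (2013), 663--677.

\bibitem{GMM} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Does a typical $\ell_p$-space contraction have a non-trivial invariant subspace?}, Trans. Amer. Math. Soc. 374 (2021), 7359--7410.

\bibitem{GR} S. Grivaux and M. Roginskaya, \emph{On Read's type operators on Hilbert spaces}, Int. Math. Res. Not. IMRN (2008), Art. ID rnn083.

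\bibitem{MV} R. Meise and D. Vogt, \emph{Introduction to Functional Analysis}, Oxford University Press, 1997.

\bibitem{Men} Q. Menet, \emph{Invariant subspaces for non-normable Fr\'echet spaces}, Adv. Math. 339 (2018), 495--539.

\bibitem{Rea} C. J. Read, \emph{The invariant subspace problem for a class of Banach spaces, 2: hypercyclic operators}, Israel J. Math. 63 (1988), 1--40.

\end{thebibliography}
\end{document}
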